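\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\RR}{{\mathcal R}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\title[Rigidity of del Pezzo pencils of degree 1]
{A short proof of the rigidity criterion for pencils of del Pezzo surfaces
of degree 1.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
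We give a short proof of Grinenko's criterion for birational rigidity of
smooth Mori fibrations on del Pezzo surfaces of degree 1 over $\PP^1$.
Infinitely near singularities are handled by a direct induction on blow-ups,
and one intersection number settles all the rigid families.
\end{abstract}

\maketitle

\section{Definitions and results.}

The Minimal Model Program turns a uniruled threefold into a Mori fibration,
and one would like to know when the resulting fibre structure is unique.

A {\it Mori fibration} is a surjective morphism $\rho:V\to S$ of normal
projective varieties, with connected fibres and $\dim S<\dim V$, such that
$V$ is $\QQ$-factorial and terminal, $-K_V$ is $\rho$-ample, and the relative
Picard number is 1. We use the notion of rigidity of \cite{Gr1}.

\begin{definition}
A birational map $\chi:V\dashrightarrow V'$ between Mori fibrations
$\rho:V\to S$ and $\rho':V'\to S'$ is square if $\rho'\chi=\psi\rho$ for a
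birational map $\psi:S\dashrightarrow S'$. The fibration $V/S$ is
birationally rigid if all its birational maps to Mori fibrations are square.
\end{definition}

From now on $\rho:V\to\PP^1$ is a Mori fibration, $V$ is a smooth threefold,
$F$ is a fibre, and $K_V^2\cdot F=1$. Thus $\Pic V=\ZZ K_V\oplus\ZZ F$. We
call a linear system {\it mobile} if it is non-empty and has no fixed
components.

Let $\DD\subset|-nK_V+lF|$ be mobile and $D\in\DD$. The {\it quasi-effective
threshold} of $\DD$ is $\mu=n$. Its {\it adjunction threshold} is the least
$\alpha\ge0$ such that $|jD+iK_V|=\emptyset$ for all positive integers $i,j$
with $i/j>\alpha$. The class
$$
jD+iK_V=(jn-i)(-K_V)+jlF
$$
is negative on the fibres for $i/j>n$, and equals $jlF$ for $i/j=n$. If
$l<0$, it has negative degree in a projective embedding whenever $i/j$ is
close to $n$. Hence $\alpha=\mu$ exactly when $l\ge0$.

\begin{definition}
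$V/\PP^1$ satisfies the $K$-condition if $\alpha=\mu$ for every mobile linear
system on $V$, that is, if $l\ge0$ whenever $|-nK_V+lF|$ is mobile.
\end{definition}

Grinenko proved that {\it $V/\PP^1$ is birationally rigid if and only if it
satisfies the $K$-condition}, and that exactly two families are not rigid
(\cite{Gr1}, theorem 2.6 and corollary 2.11; see also the survey \cite{Gr3}).
We reprove both statements, with no generality assumptions, in theorem
\ref{main} and corollary \ref{list}. The results of \cite{Gr1} on degree 2
are not considered here.

Rigidity of most families goes back to Pukhlikov \cite{Pu1}. His local
inequality, on which \cite{Gr1} relies, is obtained by weighting a chain of
blow-ups with numbers of paths in an oriented graph and minimizing a
quadratic form. The shortest treatment we know is Okada's \cite{Ok}. It
quotes Corti's variant of that inequality (\cite{Co2}, theorem 3.12), and
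refers to Grinenko for one rigid family which it does not reach
(\cite{Ok}, remark 4.14).

We use neither inequality. Our main observation is that along a chain of
blow-ups one can maintain the estimate
$$
d_i\le4\delta_i,
$$
where $\delta_i$ is the discrepancy of the $i$-th exceptional divisor and
$d_i\ge0$ is the degree of the part of the self-intersection of
$\frac1n\DD$ lying in it. The induction step is just $(\nu-2)^2\ge0$ (lemma
\ref{local}). No graph, weights or auxiliary parameters appear, and the
conclusion involves only the multiplicity of the self-intersection at a
point. A single test class then suffices for all rigid families. The
structure theory of \cite{Gr1} is replaced by the Weierstrass equation and
one partial derivative.

The framework is still the method of maximal singularities \cite{IM},
\cite{Pu2}, with fibres subtracted from the pair as in \cite{Co2},
\cite{Ok}. Remark \ref{credits} lists the other borrowed ideas. Apart from
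basic intersection theory, we use Kodaira vanishing, resolution of
singularities, Zariski's lemma on divisorial valuations and, for the two
non-rigid families only, the Minimal Model Program for threefolds.

The ground field is algebraically closed of characteristic 0.

\section{Smooth threefolds fibred in del Pezzo surfaces of degree 1.}

\subsection{The Weierstrass model.}
The model below is well known (compare \cite{Ok}, remark 4.14). We include
its construction.

\begin{lemma}
\label{model}
There are a class $H\in-K_V+\ZZ F$, integers $a\le b$, and sections $x,y,z,w$
of $H-aF$, $H-bF$, $2H$, $3H$ respectively, which embed $V$ in a
$\PP(1,1,2,3)$-bundle over $\PP^1$ as the hypersurface
\begin{equation}
\label{weier}
w^2=z^3+z\sum_{i+j=4}c_{ij}x^iy^j+\sum_{i+j=6}c_{ij}x^iy^j,
\end{equation}
where $c_{ij}\in H^0(\PP^1,\OO(ia+jb))$. Moreover,
\begin{equation}
\label{numbers}
H^2\cdot F=1,\qquad H^3=a+b,\qquad -K_V=H+(2-a-b)F.
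\end{equation}
\end{lemma}

\noindent{\sc Proof.}
By relative Kodaira vanishing, $R^q\rho_*\OO(-jK_V)=0$ for $q>0$, $j\ge0$.
So $H^1(F,-jK_F)=0$ on every fibre, and $\RR_j=\rho_*\OO(-jK_V)$ is a vector
bundle with fibres $H^0(F,-jK_F)$. The rank of $\RR_1$ is 2.

Since $-K_F$ is ample of degree 1, every fibre $F$ and every curve in
$|-K_F|$ is irreducible and reduced. Let $x,y$ be a basis of $H^0(F,-K_F)$.
The curve $C=\{y=0\}$ has arithmetic genus 1, and $x$ cuts out a single
nonsingular point $o\in C$. The anticanonical ring of $F$ modulo $y$ is
$\bigoplus_j H^0(C,jo)$. By Riemann--Roch, it is generated by elements
$x,z,w$ of degrees $1,2,3$ subject to one Weierstrass relation.

By Nakayama's lemma, the algebra $\bigoplus\RR_j$ is therefore generated,
locally over $\PP^1$, by $x,y,z,w$ with one relation of degree 6. Rescaling
and completing the square and the cube, we bring the relation to the form
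$w^2=z^3+f_4(x,y)z+f_6(x,y)$. This form determines $(z,w)$ up to
$(u^2z,u^3w)$ for a unit $u$. These units are the transition functions of a
line bundle $\OO(k)$ on $\PP^1$, so that $z$ and $w$ span subbundles
$\OO(2k)\subset\RR_2$ and $\OO(3k)\subset\RR_3$. Put $H=-K_V-kF$ and split
$\rho_*\OO(H)=\OO(a)\oplus\OO(b)$. This gives (\ref{weier}).

The curve $s=\{x=y=0\}$ is a section of $\rho$ of class $(H-aF)(H-bF)$. As
$z$ has no zeros on it, $H\cdot s=0$, which means $H^3=a+b$. Its normal
bundle is $\OO(-a)\oplus\OO(-b)$, so $K_V\cdot s=a+b-2$. This gives the last
formula. \qed

\medskip
Let $G$ be the surface $\{y=0\}$.

\begin{lemma}
\label{smooth}
If $a<0$, then $b=-5a$. If $a=0$, then $b>0$ and all the curves $G\cap F$ are
nonsingular. In particular, $b\ge1$ in all cases.
\end{lemma}

\noindent{\sc Proof.}
Let $a\le0$. Then $c_{40}$ and $c_{60}$ are constants, and they vanish if
$a<0$. The curves $G\cap F$ are singular exactly when $z^3+c_{40}z+c_{60}$
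has a multiple root $z_0$. For $a<0$ this happens, with $z_0=0$.

Suppose $z_0$ exists. Along the section $\{y=w=0,\ z=z_0x^2\}$, in the chart
$x=1$, all partial derivatives of (\ref{weier}) vanish except the one with
respect to $y$. The latter is $c_{31}z_0+c_{51}\in H^0(\OO(5a+b))$. It has no
zeros because $V$ is smooth, so $5a+b=0$.

It remains to exclude $a=b=0$. In that case all $c_{ij}$ are constant, and
$V=F\times\PP^1$ has Picard number 10. \qed

\medskip
Our test class is
$$
N=H+cF,\qquad\text{where $c=0$ if $a\ge0$, and $c=1-a$ if $a<0$.}
$$

\begin{lemma}
\label{test}
The class $N$ has the following properties.
\begin{itemize}
\item[(i)] The system $|2N|$ has no base points.
\item[(ii)] A curve $\Gamma$ with $N\cdot\Gamma=0$ lies in $G$ and consists
of nonsingular points of the curves $G\cap F$.
\item[(iii)] If $b\ge2$, then $N\cdot K_V^2\le2$ and
$N\cdot G\cdot(-K_V)\le0$.
\end{itemize}
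\end{lemma}

\noindent{\sc Proof.}
The sections $x^2,y^2,z$ have no common zeros on $V$. Multiplying them by
binary forms of degrees $2(a+c)$, $2(b+c)$, $2c$, all of which are
non-negative, we get sections of $2N$. This proves (i).

If $N\cdot\Gamma=0$, then $F\cdot\Gamma>0$, as $N$ is $\rho$-ample. Since $y$
is a section of $N-(b+c)F$ and $b+c>0$, it vanishes on $\Gamma$. For $a=0$,
(ii) now follows from lemma \ref{smooth}. For $a\ne0$ we have $a+c>0$, so $x$
vanishes on $\Gamma$ too, and $\Gamma=s$ consists of the points $o$.

By (\ref{numbers}), the two numbers in (iii) are $4-a-b+c$ and $2-b+c$. The
claim is clear for $a\ge0$. For $a<0$ they equal $5+3a$ and $3+4a$. \qed

\subsection{Rigid and non-rigid cases.}

\begin{theorem}
\label{main}
For a smooth Mori fibration $V/\PP^1$ on del Pezzo surfaces of degree 1, the
following are equivalent:
\begin{itemize}
\item[(i)] $V/\PP^1$ is birationally rigid;
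\item[(ii)] $V/\PP^1$ satisfies the $K$-condition;
\item[(iii)] none of the systems $|-nK_V-F|$ is mobile;
\item[(iv)] $b\ge2$.
\end{itemize}
\end{theorem}

Let $E$ be a prime divisor that is exceptional over $V$, and let $\delta(E)$
be its discrepancy. For a mobile system $\DD$ and a $\QQ$-divisor $\Lambda$,
the {\it discrepancy of $K_V+\frac1n\DD-\Lambda$} at $E$ is
$$
\delta(E)-\tfrac1n\ord_E\DD+\ord_E\Lambda .
$$
The pair is {\it canonical} if all these numbers are non-negative. Rigidity
will be deduced from the next statement.

\begin{proposition}
\label{key}
Let $b\ge2$, and let $\DD\subset|-nK_V+lF|$ be mobile, $n>0$. Then $l\ge0$,
and there is a combination of fibres $\Lambda=\sum\lambda_iF_i$, with
rational $\lambda_i\ge0$ and $\sum\lambda_i\le l/n$, such that
$K_V+\frac1n\DD-\Lambda$ is canonical.
\end{proposition}

We first prove a local lemma. For $\lambda=0$ it is the classical
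$4n^2$-inequality.

\begin{lemma}
\label{local}
Let $X$ be a smooth threefold, $F\subset X$ a prime divisor, $p\in F$ a
point, and $\DD$ a mobile pencil spanned by $D_1,D_2$. Let $n>0$ and
$\lambda\ge0$. Put $Z=\frac1{n^2}D_1\cdot D_2$, and let $Z'$ be the part of
this cycle formed by the components not lying in $F$. If
$$
\mult_pZ'\le4\qquad\text{and}\qquad\mult_pZ\le4+4\lambda,
$$
then $K_X+\frac1n\DD-\lambda F$ has non-negative discrepancy at every divisor
$E$ with centre $p$.
\end{lemma}

\noindent{\sc Proof.}
Put $X_0=X$. Let $B_{i-1}$ be the centre of $E$ on $X_{i-1}$. Delete from
$X_{i-1}$ the singular points of $B_{i-1}$, and let $X_i\to X_{i-1}$ be the
blow-up of $B_{i-1}$, with exceptional divisor $E_i$. By Zariski's lemma
(\cite{KM}, lemma 2.45), $E$ is one of the $E_i$. Note that $B_i\subset E_i$
dominates $B_{i-1}$. An upper index $i$ denotes the strict transform on
$X_i$; a component of a 1-cycle is dropped when it is blown up.

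Let $k_i=2$ if $B_{i-1}$ is a point, and $k_i=1$ if it is a curve. Put
$$
\nu_i=\tfrac1n\mult_{B_{i-1}}\DD^{i-1},\qquad
f_i=\mult_{B_{i-1}}F^{i-1},
$$
and let $J_i$ be the set of $j<i$ with $B_{i-1}\subset E_j^{i-1}$. The
multiplicities of a divisor along the successive centres do not increase, so
these $E_j^{i-1}$ have multiplicity 1 along $B_{i-1}$. Hence the
discrepancies $\delta_i$ of our pair at $E_i$ satisfy
\begin{equation}
\label{discr}
\delta_i=k_i-\nu_i+\lambda f_i+\sum_{j\in J_i}\delta_j .
\end{equation}

The cycle $Z$ does not depend on the choice of $D_1,D_2$, so we take them
general. Let $Z_i=\frac1{n^2}D_1^i\cdot D_2^i$, and let $Y_i$ be the part of
$Z_i$ lying in $E_i$. Then
$$
Z_{i-1}=Z^{i-1}+\sum_{j<i}Y_j^{i-1}.
$$
Let $d_i\ge0$ be the degree of $Y_i$ in the plane $E_i$ if $B_{i-1}$ is a
point, and its degree over $B_{i-1}$ otherwise. We have the standard identity
(\cite{Pu2}, chapter 2, lemma 2.2)
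\begin{equation}
\label{noether}
\nu_i^2+d_i=\mult_{B_{i-1}}Z_{i-1}.
\end{equation}
It is Noether's formula for the two curves cut by $D_1^{i-1}$ and $D_2^{i-1}$
on a general smooth surface germ through a general point of $B_{i-1}$.
Indeed, the strict transform of this germ meets $E_i$ in a general line or a
general fibre.

We estimate the right-hand side. The multiplicities of a 1-cycle along the
successive centres do not increase either. For two successive points this is
clear, and a curve $B_i\subset E_i$ is never a component of a strict
transform. Consequently
$$
\mult_{B_{i-1}}Y_j^{i-1}\le\mult_{B_j}Y_j\le d_j,
$$
and the first of these numbers is zero unless $j\in J_i$. Also,
$$
\mult_{B_{i-1}}Z^{i-1}\le4(k_i-1)+4\lambda f_i.
$$
Indeed, the left-hand side is zero if $B_{i-1}$ is a curve. It is at most
$\mult_pZ'\le4$ if $B_{i-1}$ is a point off $F^{i-1}$, and at most
$\mult_pZ\le4+4\lambda$ if it is a point of $F^{i-1}$.

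Now we prove by induction that $d_i\le4\delta_i$. If this holds for all
$j<i$, then (\ref{noether}) and (\ref{discr}) give
$$
\nu_i^2+d_i\le4\Big(k_i-1+\lambda f_i+\sum_{j\in J_i}\delta_j\Big)
=4(\delta_i+\nu_i-1),
$$
that is,
$$
d_i\le4\delta_i-(\nu_i-2)^2 .
$$
Thus $4\delta_i\ge d_i\ge0$ for all $i$. \qed

\medskip
\noindent{\sc Proof of proposition \ref{key}.}
Passing to a subsystem can only decrease discrepancies, so we may assume that
$\DD$ is a mobile pencil. Let $D\in\DD$ be general. The cycle $D\cdot G$ is
effective, so lemma \ref{test} gives
$$
0\le N\cdot G\cdot D=n\,N\cdot G\cdot(-K_V)+l\le l .
$$
Define $Z$ as in lemma \ref{local}, and let $Z^h$ be its horizontal part. At
every point $p$,
\begin{equation}
\label{hor}
\mult_pZ^h\le Z^h\cdot F=1 .
\end{equation}

Let $B$ be the centre of a divisor at which $K_V+\frac1n\DD$ has negative
discrepancy. Then $\mult_BD>n$. Otherwise all $\nu_i\le1$, and the recursion
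(\ref{discr}) with $\lambda=0$, which is valid for any centre, gives
$\delta_i\ge0$. We claim that {\it $B$ is a point that lies on no curve
$\Gamma$ with $N\cdot\Gamma=0$.}

It is not a horizontal curve, since $D^2\cdot F=n^2$. It is not a curve in a
fibre, since $-K_V\cdot D\cdot F=n$. Suppose $B$ is a nonsingular point of a
curve $C=G\cap F$. Then $F$ is also nonsingular at $B$. Write
$D|_F=\gamma C+\Omega$, where $\Omega$ is an effective Cartier divisor not
containing $C$. We get the contradiction
$$
\mult_BD\le\gamma+\mult_B\Omega\le\gamma+\Omega\cdot C=n .
$$
The claim now follows from lemma \ref{test}(ii).

Let $\Sigma$ be the set of all these centres. If $\Sigma$ is empty, take
$\Lambda=0$. Otherwise let $p\in\Sigma$. The morphism given by $|2N|$
contracts no curve through $p$, so for each such curve some member of $|2N|$
passes through $p$ without containing it. As $N$ is nef, it follows that
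\begin{equation}
\label{sesh}
\mult_pY\le2N\cdot Y\qquad\text{for every effective 1-cycle $Y$.}
\end{equation}
Lemma \ref{local} with $\lambda=0$ gives $\mult_pZ>4$. By (\ref{hor}), the
fibre through $p$ contains a component of $Z$. Hence $\Sigma$ meets only
finitely many fibres $F_1,\dots,F_r$.

Choose $p_i\in\Sigma\cap F_i$ at which the multiplicity of $Z$ is largest,
and define $\lambda_i>0$ by
$$
\mult_{p_i}Z=4+4\lambda_i .
$$
By lemma \ref{local} and (\ref{hor}), the pair
$K_V+\frac1n\DD-\sum\lambda_iF_i$ is canonical. Let $Z^v_i$ be the part of
$Z$ lying in $F_i$. From (\ref{hor}) and (\ref{sesh}) we get
$$
4+4\lambda_1\le2N\cdot(Z^h+Z^v_1),\qquad
4\lambda_i\le\mult_{p_i}Z_i^v\le2N\cdot Z^v_i\quad(i\ge2).
$$
Adding these inequalities and using lemma \ref{test}(iii), we obtain
$$
4+4\sum\lambda_i\le2N\cdot Z=2N\cdot K_V^2+\frac{4l}n\le4+\frac{4l}n .
$$
Hence $\sum\lambda_i\le l/n$. \qed

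\medskip
\noindent{\sc Proof of theorem \ref{main}.}
The proposition shows that (iv) implies (ii), and (ii) clearly implies (iii).
It remains to show that (i) holds for $b\ge2$, and that (i) and (iii) fail
for $b=1$.

\smallskip
{\it The case $b\ge2$.} This is the usual Noether--Fano argument (compare
\cite{Co1}, theorem 4.2). Let $\chi:V\dashrightarrow V'$ be a birational map
to a Mori fibration $\rho':V'\to S'$. Choose a very ample system
$\DD'=|-n'K_{V'}+\rho'^*A|$, where $A$ is ample on $S'$ (zero if $S'$ is a
point). Its strict transform $\DD\subset|-nK_V+lF|$ is mobile, and $n>0$. Let
$\varphi:W\to V$ and $\varphi':W\to V'$ resolve $\chi$, with $W$ smooth, and
let $M$ be a general member of $\varphi'^*\DD'$.

Take $\Lambda$ from proposition \ref{key}, and let $\delta_E\ge0$ be the
discrepancies of $K_V+\frac1n\DD-\Lambda$ at the $\varphi$-exceptional
divisors. Then
$$
K_W+\tfrac1nM\sim_\QQ
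\Big(\frac ln-\sum\lambda_i\Big)\varphi^*F+\varphi_*^{-1}\Lambda
+\sum\delta_EE\ \ge\ 0 .
$$
Pushing forward to $V'$ and restricting to a general fibre of $\rho'$, we
find that $(1-n'/n)K_{V'}$ is $\QQ$-effective on that fibre. So $n\le n'$.

Let $\Gamma$ be a general member of a very ample system on a general fibre
$F$. Then $\varphi$ is an isomorphism over a neighbourhood of $\Gamma$, and
we regard $\Gamma$ as a curve on $W$. We have $(K_W+\frac1nM)\cdot\Gamma=0$,
and therefore
$$
0\ge\big(K_W+\tfrac1{n'}M\big)\cdot\Gamma
=\tfrac1{n'}(\rho'\varphi')^*A\cdot\Gamma
+(K_W-\varphi'^*K_{V'})\cdot\Gamma .
$$
Since $V'$ is terminal, $K_W-\varphi'^*K_{V'}$ is a combination of all the
$\varphi'$-exceptional divisors with positive coefficients. Both terms on the
right are thus non-negative, and so both vanish. Hence $\rho'\varphi'$
contracts $\Gamma$, and $\Gamma$ meets no $\varphi'$-exceptional divisor.

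The second fact shows that the non-zero effective divisor
$\varphi'_*\varphi^*F$ has degree $F\cdot\Gamma=0$ on the curve
$\varphi'(\Gamma)$. So $V'$ has Picard number greater than 1, and $S'$ is not
a point. The curves $\Gamma$ sweep out a dense subset of $F$ and meet one
another, so the first fact shows that $\rho'\chi$ contracts $F$. Thus
$\rho'\chi=\psi\rho$ for a dominant map $\psi:\PP^1\dashrightarrow S'$, and
$S'$ is a curve. The general fibre of $\rho'$ is irreducible, so $\psi$ has
degree 1 and $\chi$ is square.

\smallskip
{\it The case $b=1$.} We argue as in \cite{Gr2}, section 3. By lemma
\ref{smooth}, $a\in\{0,1\}$, and $-K_V-F=H-aF$ by (\ref{numbers}). The
sections of this class are spanned by $x$ and $y\cdot H^0(\OO(1-a))$. So the
base locus of $|-K_V-F|$ is the curve $s$, and (iii) fails.

A general $T\in|-K_V-F|$ cuts on every fibre an irreducible anticanonical
curve, nonsingular at its point on $s$. Hence $T$ is irreducible and smooth
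along $s$; it is smooth elsewhere by Bertini's theorem. As $K_T=-F|_T$, its
Kodaira dimension is negative.

Resolve a general pencil of such surfaces to a morphism
$g:\widetilde V\to\PP^1$ from a smooth threefold. The Minimal Model Program
over $\PP^1$ (\cite{Mo}, \cite{KM}) ends either with a terminal model whose
canonical class is nef over $\PP^1$, or with a Mori fibration $V'\to S'$ over
$\PP^1$. The first outcome is impossible, since the general fibre has
negative Kodaira dimension. If $V\dashrightarrow V'$ were square, $g$ would
be constant on a general fibre $F$ of $\rho$. But on $F$ it is given by the
pencil $|-K_F|$. So (i) fails. \qed

\medskip
In \cite{Gr1} the families are labelled by $(n_1,n_2,n_3)$, where
$0\le n_1\le n_2\le n_3$ and $\OO\oplus\OO(n_1)\oplus\OO(n_2)\oplus\OO(n_3)$
is a twist of $\rho_*\OO(-2K_V)$. By lemma \ref{model},
$$
\rho_*\OO(2H)=\OO\oplus\OO(2a)\oplus\OO(a+b)\oplus\OO(2b).
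$$
So the label is $(2a,a+b,2b)$ for $a\ge0$, and $(-2a,-6a,-12a)$ for $a<0$.
These are the cases $\varepsilon=0$ and $\varepsilon=n_1>0$ of \cite{Gr1}.
The theorem therefore gives the following list.

\begin{corollary}
\label{list}
The non-rigid smooth Mori fibrations on del Pezzo surfaces of degree 1 over
$\PP^1$ are exactly those with $(a,b)=(1,1)$ or $(0,1)$, that is, with
$(n_1,n_2,n_3)=(2,2,2)$ or $(0,1,2)$.
\end{corollary}

\begin{remark}
\label{credits}
The statement of lemma \ref{local} can also be deduced from Corti's
inequality. The cycles $Y_i$, the identity (\ref{noether}) and the bound of
their multiplicities by $d_i$ are the starting point of Pukhlikov's technique
of counting multiplicities \cite{Pu2}. What we have not found in the
literature is the inductive estimate $d_i\le4\delta_i$, which here replaces
the rest of that technique. For surfaces, inductive proofs of related
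inequalities are given in \cite{Co2}, theorem 3.1, and in \cite{Pu3}.

Three observations reproved above occur in \cite{Gr1}, in the separate
treatment of the families $(0,2,4)$ and $(2,2,2)$. The curves $G\cap F$ are
nonsingular when $a=0$. A nonsingular point of an anticanonical curve is not
a centre of negative discrepancy. Horizontal curves through such a centre use
up part of the degree of $Z$. In our proof the last of these is contained in
(\ref{sesh}), which is applied to every rigid family alike.
\end{remark}

\end{document}
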